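# A Global Phase Space Analysis of Multi-Field Scalar Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the late-time behaviour of flat cosmologies with a barotropic fluid and any number of canonical scalar fields. The potential $V>0$ need not be exponential, convex or separable. Suppose that its first two derivatives are bounded by a multiple of $V$, and that it is built from exponentials of the fields by arithmetic operations and real powers. We prove that every expanding solution with matter converges to one of finitely many scalar-field dominated or matter scaling points. The main tool is a monotonicity formula valid for all positive potentials. It also gives convergence in the time average under a Dini condition on $\phi\cdot\nabla\ln V-\ln V$. This condition is optimal, and it holds for every o-minimal potential of bounded slope. As examples, we determine the possible final states for the Recliner and broken exponential-law potentials and for a two-field model.

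## 1. Introduction

Quintessence models are usually studied by listing the critical points of an autonomous system and linearising around them. For an exponential potential this gives the scalar-field dominated and matter scaling solutions [1]. Pace and Frusciante [2] carried out this analysis for the Recliner and broken exponential-law potentials. They closed the system by expressing the tracker parameter $\Gamma$ through the roll parameter $\lambda$. Such an analysis is local, and does not show that a given solution approaches any critical point.

Global results are known for one field. Alho, Lim and Uggla [3] settled the exponential potential with monotone functions. Alho, Uggla and Wainwright [4,5] treated potentials whose slope has limits as $\phi\to\pm\infty$. There, infinity consists of two points, and each carries an exponential model.

For several fields, most work concerns sums of exponentials [6,7] or separable potentials [8]. The strongest convergence theorems known to us are those of Shiu, Tonioni and Tran [9,10], which apply to sums of exponentials under conditions on their signs and couplings. A general potential has valleys and ridges running to infinity, across which the slope changes by a finite amount. The one-field compactification is then unavailable, and one has to exclude endless turning or repeated transitions between valleys.

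In this paper we prove that every solution with matter converges, for any number of fields and for a class of potentials containing all those just described in the abstract (Theorem 1). We prove convergence in the mean for a much larger class (Theorem 2), defined by a condition that cannot be weakened (Theorem 3). The larger class contains the bounded-slope potentials that are tame in the sense proposed for effective theories by Grimm [11].

We use several existing ideas. The Lorentzian form of the equations is that of [12]. Dividing a potential by the radius to obtain a monotone quantity comes from the study of first-order gradient flows [13]; see [14] for recent work at infinity. Our second monotone function extends one in [3], and we combine it with a critical-value argument of the kind used by Benaïm [15]. To our knowledge, the monotonicity formula (9) and the three theorems are new.

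Section 2 introduces the models. Section 3 states and proves the theorems, Section 4 gives examples, and Section 5 concludes. Appendix A contains three lemmas of tame geometry.

## 2. Quintessence Models

We set $M_{\rm pl}=1$ and consider fields $\phi\in\mathbb R^d$ with potential $V=e^W$, where $W\in C^2(\mathbb R^d)$. On a flat FLRW background with $H>0$,

$$3H^2=\tfrac12|\dot\phi|^2+V+\rho_{\rm m},\qquad \ddot\phi+3H\dot\phi+\nabla V=0 .$$

The fluid has constant $w_{\rm m}\in(-1,1)$, so that $\rho_{\rm m}=\rho_0a^{-b}$ with $b=3(1+w_{\rm m})\in(0,6)$. We also allow $\rho_0=0$, and in that case we put $b=6$.

We call $V$ **regular** if $\nabla W$ and $\nabla^2W$ are bounded. For one field, this says that $\lambda$ and $\lambda^2(\Gamma-1)$ are bounded. The **Euler defect**

$$E(\phi)=\phi\cdot\nabla W-W$$

measures the failure of $W$ to be homogeneous of degree one. We consider four classes of potentials. The terminology of o-minimal structures is recalled in Appendix A.

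- **Dini type.** There is a non-decreasing $\delta\ge0$ with $E(\phi)\le\delta(|\phi|)$ and $\int_1^\infty\delta(r)r^{-2}\,dr<\infty$. Every concave $W$ qualifies, since then $E\le-W(0)$.
- **Tame.** The function $W$ is definable in some o-minimal structure. This covers finite formulas made of arithmetic operations, real powers, $\exp$ and $\ln$.
- **Power type.** We have $V=\mathcal V(e^{\phi_1},\dots,e^{\phi_d})$, with $\mathcal V$ definable in $\mathbb R_{\rm an}^{\mathbb R}$. This covers formulas made of exponentials $e^{\alpha\cdot\phi}$, arithmetic operations and real powers, with coefficients of either sign. It also covers the $\alpha$-attractor potentials that are positive analytic functions of $\tanh(\phi/\sqrt{6\alpha})\in[-1,1]$.
- **Broken exponential laws.** These are obtained from the functions $V_0e^{-\alpha\cdot\phi}$, $V_0>0$, by finitely many sums, products and real powers.

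Broken exponential laws are regular and of power type. Potentials of power type are tame, and regular tame potentials are of Dini type (Lemma A1).

## 3. Phase-Space Analysis for Quintessence Models

Let a prime denote $d/dN$, with $N=\ln a$, and define

$$v=\phi',\qquad Y=\frac{V}{3H^2},\qquad \Omega=\frac{\rho_{\rm m}}{3H^2},\qquad L=-\ln(3H^2).$$

In the notation of [2], $v=\sqrt6\,x$, $Y=y^2$ and $\Omega=\sigma^2$. The equations become

$$\tfrac16|v|^2+Y+\Omega=1,\qquad L'=|v|^2+b\,\Omega=3(1+w_{\rm eff}),\tag{1}$$

$$v'=-\tfrac12(6-L')v-3Y\nabla W,\qquad \Omega'=(L'-b)\Omega .\tag{2}$$

Since $|v|<\sqrt6$ and $0\le L'\le6$, every solution exists for all later $N$.

We call a solution **kinating** if $L/N\to6$. A solution with matter is never kinating, because $\Omega\le1$ gives $L\le bN-\ln\rho_0$. We write $\overline g(N)=N^{-1}\int_{N_0}^Ng$, where $N_0$ is the initial time, and say that $g\to g_*$ **in the mean** if $\overline{|g-g_*|}\to0$.

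Let $\Lambda\subset\mathbb R^d$ consist of $0$ and all $\lambda\neq0$ for which some sequence satisfies

$$|\phi_k|\to\infty,\qquad \frac{\phi_k}{|\phi_k|}\to\frac{\lambda}{|\lambda|},\qquad \nabla W(\phi_k)\to-\lambda .\tag{3}$$

This set depends only on $V$. Table 1 assigns a critical point to each slope vector $\lambda$.

**Table 1.** The critical point with slope vector $\lambda$, where $\lambda^2=\lambda\cdot\lambda$.

| Point | Existence | $v$ | $Y$ | $\Omega$ | $w_{\rm eff}$ |
|---|---|---|---|---|---|
| Scalar field | $\lambda^2\le b$ | $\lambda$ | $1-\lambda^2/6$ | $0$ | $\lambda^2/3-1$ |
| Matter scaling | $\lambda^2>b$ | $b\lambda/\lambda^2$ | $b(6-b)/(6\lambda^2)$ | $1-b/\lambda^2$ | $w_{\rm m}$ |

**Theorem 1.** *Let $V$ be regular and of power type. Then $\Lambda$ is finite. For every non-kinating solution there is $\lambda\in\Lambda$ such that, as $N\to\infty$, $-\nabla W(\phi)\to\lambda$ and $(v,Y,\Omega)$ converges to the corresponding point of Table 1. Moreover, $Ve^{\lambda\cdot\phi}$ tends to a positive constant.*

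**Theorem 2.** *(i) Let $V$ be of Dini type. For every non-kinating solution, the limits $\ell_*=\lim L/N<6$ and $m_*=\lim|\phi|^2/N^2$ exist, and*

$$\text{(a)}\quad \ell_*=m_*\le b\qquad\text{or}\qquad\text{(b)}\quad m_*<\ell_*=b .$$

*In the mean,*

$$|v|^2\to m_*,\qquad \Omega\to\Omega_*=\frac{\ell_*-m_*}{b},\qquad Y\to Y_*=1-\frac{m_*}{6}-\Omega_* .$$

*Also $\ln a/\ln t\to2/\ell_*\in(0,\infty]$.*

*(ii) If $V$ is regular and tame, these mean values are those of Table 1 for some $\lambda\in\Lambda$, and the set $\{|\lambda|:\lambda\in\Lambda\}$ is finite.*

**Theorem 3.** *Let $\delta\ge0$ be non-decreasing with $\int_1^\infty\delta(r)r^{-2}\,dr=\infty$. There is a regular one-field potential with $|E(\phi)|\le\delta(|\phi|)$ for which no solution with matter satisfies the conclusions of Theorem 2(i).*

### 3.1. A Monotonicity Formula

On the space of points $X=(N,\phi)$ we use the Lorentzian product

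$$\langle X,\tilde X\rangle=6N\tilde N-\phi\cdot\tilde\phi .$$

Define

$$F(X)=6N+\ln\!\big(V(\phi)+\rho_0e^{-bN}\big),\qquad S=6N-L,\qquad \Sigma=\langle X',X'\rangle=6-|v|^2 .$$

By (1), $\Sigma=6(Y+\Omega)>0$ and

$$F=S+\ln(\Sigma/6).\tag{4}$$

Let $\operatorname{grad}F$ be the Lorentzian gradient, defined by $\langle A,\operatorname{grad}F\rangle=\partial_AF$. Then

$$X''+\tfrac12S'X'=\tfrac12\Sigma\operatorname{grad}F .\tag{5}$$

Indeed, by (1) and (2), both sides equal $\big(3Y+3\Omega-\tfrac12b\Omega,\,-3Y\nabla W\big)$.

Let $E_F=\langle X,\operatorname{grad}F\rangle-F$. With $\omega=V/(V+\rho_{\rm m})$, differentiation gives

$$E_F=\omega E+\omega\ln\omega+(1-\omega)\ln(1-\omega)-(1-\omega)\ln\rho_0=\omega E+O(1).\tag{6}$$

Without matter, $E_F=E$.

Rescale $a$ so that $|\phi(N_0)|<\sqrt6\,N_0$. Then $\theta=\phi/N$ satisfies $|\theta|^2<6$ at all later times. Put

$$R=\sqrt{\langle X,X\rangle}=N\sqrt{6-|\theta|^2},\qquad R'=\frac{6-\theta\cdot v}{\sqrt{6-|\theta|^2}}>0,\qquad Q=\frac{R'^2}{\Sigma}.$$

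For any $u\in\mathbb R^d$ we have the identity

$$(6-u\cdot v)^2-(6-|u|^2)\Sigma=(6-|u|^2)|v-u|^2+\big(u\cdot(v-u)\big)^2 .\tag{7}$$

Taking $u=\theta$ shows that $Q\ge1$ and

$$1-Q^{-1}\ge\tfrac1{144}(6-|\theta|^2)\,|v-\theta|^2 .\tag{8}$$

**Lemma 1.** *Let $G=\ln(a^6\dot R^2/2)$ and $\Phi=G/R$. For every positive potential,*

$$\Phi'=-\frac{R'}{R^2}\left[(G+2)\Big(1-\frac1Q\Big)+\frac{\ln Q-E_F}{Q}\right].\tag{9}$$

*Proof.* Since $\dot R=HR'$, Equation (4) gives

$$G=S+2\ln R'-\ln6=F+\ln Q .$$

Set $D=\langle X,X'\rangle=RR'$. Pairing (5) with $X$ yields

$$D'=\Sigma-\tfrac12S'D+\tfrac12\Sigma\,(F+E_F).$$

Using $\Sigma/D=R'/(RQ)$, we obtain

$$G'=S'+\frac{2D'}{D}-\frac{2R'}{R}=\frac{R'}{R}\left[\frac{2+F+E_F}{Q}-2\right].$$

Substitute $F=G-\ln Q$ and use $\Phi'=G'/R-GR'/R^2$. ∎

### 3.2. Potentials of Dini Type

*Proof of Theorem 2(i).* Write $\ell=L/N$. Equation (1) gives $|v|^2\le L'$, so the Cauchy–Schwarz inequality gives

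$$|\theta|^2\le\ell+O(1/N).\tag{10}$$

Fix $\varepsilon>0$ and consider large $N$ at which $\ell\le6-\varepsilon$. There $6-|\theta|^2\ge\varepsilon/2$. Hence $R/N$ and $R'$ lie between positive constants, and $G=(6-\ell)N+O(1)$. By (6), (8) and (9), at such times

$$\Phi=\frac{6-\ell}{\sqrt{6-|\theta|^2}}+O(1/N),\qquad 
\Phi'\le-c_1\frac{|v-\theta|^2}{N}+c_2\frac{1+\delta(\sqrt6N)}{N^2},\tag{11}$$

with $c_1,c_2>0$ depending on $\varepsilon$. The last term is integrable by the Dini condition.

*Step 1: $\limsup\ell<6$.* Suppose not. The solution is not kinating, so we can choose $\ell_2$ with $\liminf\ell<\ell_2<6$. Take $\varepsilon<6-\ell_2$ with $\sqrt\varepsilon<(6-\ell_2)/\sqrt6$.

There are arbitrarily late intervals $[N_1,N_2]$ on which $\ell\le6-\varepsilon$, with $\ell(N_1)=6-\varepsilon$ and $\ell(N_2)=\ell_2$. By (10) and (11),

$$\Phi(N_1)\le\sqrt\varepsilon+o(1),\qquad \Phi(N_2)\ge\frac{6-\ell_2}{\sqrt6}-o(1),\qquad \Phi(N_2)\le\Phi(N_1)+o(1).$$

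These inequalities are incompatible.

*Step 2: the motion becomes radial.* Now (11) holds at all late times, and $\Phi$ is bounded below by a positive constant. Therefore

$$\Phi\to\Phi_*>0,\qquad \int^\infty|v-\theta|^2\,\frac{dN}{N}<\infty .\tag{12}$$

We have $\theta'=(v-\theta)/N$. For fixed $\eta\in(0,1)$, Cauchy–Schwarz and (12) give

$$\sup_{\eta N\le M\le N}|\theta(M)-\theta(N)|\to0 .\tag{13}$$

The same holds for $\ell$, by the first relation in (11). Since $v$ is bounded and $\eta$ is arbitrary, (12) and (13) imply

$$\frac1N\int_{N_0}^N|v(M)-\theta(N)|^2\,dM\to0 .\tag{14}$$

*Step 3: identification of the limit.* Let $(\ell_*,m_*)$ be a limit of $(\ell,|\theta|^2)$ along a sequence $N_k\to\infty$. Averaging (1) and using (14) gives

$$\ell_*=m_*+b\lim_k\overline\Omega(N_k).\tag{15}$$

We know that $\ell_*\le b$. If $\ell_*<b$, then $\Omega(M)=\rho_0e^{(\ell(M)-b)M}$ tends to zero uniformly on $[\eta N_k,N_k]$, for each $\eta$. Hence $\ell_*=m_*$. So every limit point satisfies (a) or (b).

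By (11), every limit point also satisfies $(6-\ell_*)/\sqrt{6-m_*}=\Phi_*$. On segment (a), the left side is strictly decreasing in $m_*$ and is at least $\sqrt{6-b}$. On segment (b), it is strictly increasing and is smaller than $\sqrt{6-b}$. The limit point is therefore unique.

By (14), $|v|^2\to m_*$ in the mean, and by (15), $\overline\Omega\to\Omega_*$. In case (a), $\Omega_*=0$ and $\Omega\ge0$, so $\Omega\to0$ in the mean. In case (b), we average $\Omega'=\Omega(|v|^2+b\Omega-b)$. As $\Omega$ is bounded, this gives

$$b\,\overline{\Omega^2}\to(b-m_*)\Omega_*=b\,\Omega_*^2 .$$

Hence $\overline{(\Omega-\Omega_*)^2}\to0$. The statement for $Y$ follows from (1). Finally, $t=\sqrt3\int e^{L/2}dN$ gives $\ln t/N\to\ell_*/2$. ∎

Suppose that these conclusions hold and $\nabla W$ is bounded. Then $L\le-W\le c(1+|\phi|)$, so $m_*=0$ forces $\ell_*=0$. Consequently $m_*>0$ in case (b), and

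$$Y_*=1-\frac{m_*}6>0\ \text{ in case (a)},\qquad Y_*=\frac{m_*(6-b)}{6b}>0\ \text{ in case (b)}.\tag{16}$$

*Proof of Theorem 3.* Let $\delta_2=\min(\delta,r/2)$ for $r\ge1$, and $\delta_2=0$ otherwise. Its Dini integral still diverges. Indeed, either $\delta_2=\delta$ eventually, or $\delta_2(r)=r/2$ for arbitrarily large $r$, and each such $[r,2r]$ contributes at least $1/4$.

Convolve $\delta_2$ with a smooth probability density supported in $(0,1)$. The result $\delta_1$ satisfies $\delta_2(r-1)\le\delta_1(r)\le\delta_2(r)$ and $d\delta_1/dr=O(r)$. Define

$$W(\phi)=-\phi\,g(|\phi|),\qquad g(r)=2+\sin\int_0^r\frac{\delta_1(s)}{s^2}\,ds .$$

Then $|E|=r^2|dg/dr|\le\delta(r)$ with $r=|\phi|$. Also $\frac12\le-W_\phi\le\frac72$, and $W_{\phi\phi}$ is bounded. The function $g$ has no limit at infinity.

Assume that a solution satisfies the conclusions of Theorem 2(i). If $m_*=0$, then $v\to0$ and $Y\to1$ in the mean. Averaging (2) gives $\overline{YW_\phi}\to0$, which contradicts $-W_\phi\ge\frac12$.

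If $m_*>0$, note that $\ln Y=W+L$ is Lipschitz in $N$ and that $Y\to Y_*>0$ in the mean. Thus $\ln Y=o(N)$, and $W/|\phi|\to-\ell_*/\sqrt{m_*}$. Since $\phi$ tends continuously to $+\infty$ or $-\infty$, the function $g$ would have a limit. ∎

### 3.3. Tame Potentials

Let $V$ be regular and tame, and fix a non-kinating solution. By Lemma A1, Theorem 2(i) applies and $E=o(|\phi|)$. Hence $E_F=o(N)$ by (6). Set

$$\kappa=\frac{6-\ell_*}{6Y_*},\qquad \mu=\frac{6-\ell_*}{6-m_*}.$$

By (16), $\kappa=1$ in case (a) and $\kappa=b/m_*$ in case (b).

Call a sequence $N_k\to\infty$ **quiet** if $\int_{N_k}^{N_k+1}|v-\theta|^2\,dN\to0$. By (12), for any $M_k\to\infty$ there is a quiet sequence of integers $N_k\in[M_k/2,M_k]$.

**Lemma 2.** *Along every quiet sequence,*

$$v-\theta\to0,\qquad (Y,\Omega)\to(Y_*,\Omega_*),\qquad \nabla W+\kappa\theta\to0,\qquad \operatorname{grad}F-\mu X'\to0 .$$

*Proof.* By regularity, (2) and $Y'=Y(\nabla W\cdot v+L')$, both $v'$ and $v''$ are bounded. Also $\theta'\to0$. The bound on $v'$ gives $v-\theta(N_k)\to0$ uniformly on $[N_k,N_k+1]$. The bound on $v''$ then gives $v'(N_k)\to0$.

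At $N_k$ we therefore have $\Sigma\to6-m_*>0$, and (5) becomes

$$\operatorname{grad}F=(S'/\Sigma)X'+o(1).$$

Pair this with $X/N=(1,\theta)$. The left side gives $(F+E_F)/N$, which tends to $6-\ell_*$ by (4). The right side gives $S'+o(1)$. Thus $L'(N_k)\to\ell_*$, and the remaining claims follow from (1) and (2). ∎

Suppose $m_*>0$, and let $\theta_*$ be a limit point of $\theta$. By (13), it is also a limit along a quiet sequence. Lemma 2 shows that $\phi_k=\phi(N_k)$ satisfies (3) with $\lambda=\kappa\theta_*$. If $m_*=0$, then $\theta_*=0$. In both cases,

$$\kappa\theta_*\in\Lambda\quad\text{for every limit point }\theta_*\text{ of }\theta .\tag{17}$$

*Proof of Theorem 2(ii).* For $\lambda=\kappa\theta_*$ we have $\lambda^2=m_*$ in case (a) and $\lambda^2=b^2/m_*$ in case (b). This gives the values in Table 1.

Now take any $\lambda\ne0$ in $\Lambda$, and a sequence as in (3). Since $E=o(|\phi|)$, we have $W(\phi_k)/|\phi_k|\to-|\lambda|$. The definable function $g=W/\sqrt{1+|\phi|^2}$ therefore satisfies

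$$g(\phi_k)\to-|\lambda|,\qquad |\phi_k|\,|\nabla g(\phi_k)|\to0 .$$

By D'Acunto's theorem, stated in Appendix A, only finitely many such values exist. ∎

### 3.4. Potentials of Power Type

Averaged convergence still allows rare transitions that recur forever. We exclude them with a second monotone function.

*Proof of Theorem 1.* The set $\Lambda$ is finite by Lemma A2. The limit set of the bounded continuous curve $\theta$ is connected, so (17) shows that $\theta$ converges to a point $\theta_*$. Put $\lambda=\kappa\theta_*$ and $U=(1,\theta_*)$, and define

$$f(X)=F(X)-\mu\langle U,X\rangle,\qquad B=\langle U,X'\rangle=6-\theta_*\cdot v,\qquad Z=f(X)+\ln\frac{B^2}{(6-m_*)\Sigma}.$$

Note that $0<6-\sqrt{6m_*}\le B\le12$. By (4),

$$Z=S-\mu\langle U,X\rangle+2\ln B+\text{const}.$$

Pairing (5) with $U$ therefore gives

$$Z'=\frac{\Sigma\,\partial_UF-\mu B^2}{B}.$$

The gradient of $F$ is bounded and $U-X/N\to0$, so $\partial_UF=(F+E_F)/N+o(1)$. We use (4), the boundedness of $\Sigma\ln\Sigma$, and $E_F=o(N)$ to get

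$$\Sigma\,\partial_UF=(6-\ell_*)\Sigma+o(1)=\mu(6-m_*)\Sigma+o(1).$$

Identity (7) with $u=\theta_*$ now yields $Z'\le-c\,|v-\theta_*|^2+o(1)$, with $c>0$. For integers $j$, write $Z_j=Z(j)$ and $I_j=\int_j^{j+1}|v-\theta_*|^2\,dN$. Then

$$Z_{j+1}\le Z_j-cI_j+o(1).\tag{18}$$

Let $\mathcal K\subset[-\infty,\infty]$ be the set of limits of $f(X_k)$ over sequences with $\nabla f(X_k)\to0$. The function $e^f$ is of power type in the $d+1$ variables $X$. By Lemma A3, $\mathcal K$ is a finite set of real numbers.

Along a quiet sequence, Lemma 2 gives $\nabla f\to0$ and $Z-f\to0$. Hence

$$\text{all accumulation points of }Z\text{ along a quiet sequence lie in }\mathcal K .\tag{19}$$

Fix a real $z\notin\mathcal K$, and let $\eta=\frac12\operatorname{dist}(z,\mathcal K)$. By (19), $I_j$ is bounded below by a positive constant for all large $j$ with $|Z_j-z|\le\eta$. For those $j$, (18) gives $Z_{j+1}<Z_j$. For large $j$ with $Z_j<z-\eta$, it gives $Z_{j+1}\le z$.

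Thus, for large $j$, $Z_j\le z$ implies $Z_{j+1}\le z$. No $z\notin\mathcal K$ can therefore lie strictly between $\liminf Z_j$ and $\limsup Z_j$, so $Z_j$ has a limit in $[-\infty,\infty]$. A quiet sequence of integers exists, so the limit is finite by (19).

Then (18) forces $I_j\to0$. Every sequence $N_k\to\infty$ is now quiet, and Lemma 2 gives

$$v\to\theta_*,\qquad (Y,\Omega)\to(Y_*,\Omega_*),\qquad -\nabla W\to\lambda .$$

It follows also that $Z'\to0$, so $Z$ and $f(X)$ converge. In case (a), $f=\ln(V+\rho_{\rm m})+\lambda\cdot\phi$ and $\rho_{\rm m}/V\to0$. Hence $W+\lambda\cdot\phi$ converges.

In case (b), $V/\rho_{\rm m}$ has a positive limit, so $W+bN$ and $F-(6-b)N$ converge. Since $6-b=\mu(6-m_*)$, the convergence of $f$ gives that of $\theta_*\cdot\phi-m_*N$. Multiplying by $\kappa=b/m_*$ shows that $\lambda\cdot\phi-bN$ converges, and so does $W+\lambda\cdot\phi$. ∎

## 4. Working Examples

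### 4.1. Broken Exponential Laws in Several Fields

For these potentials, the candidate slopes can be read off from the formula for $V$. Define a finite set $\mathcal A(V)$ recursively by

$$\mathcal A(V_0e^{-\alpha\cdot\phi})=\{\alpha\},\qquad \mathcal A(V_1+V_2)=\mathcal A(V_1)\cup\mathcal A(V_2),$$

$$\mathcal A(V_1V_2)=\mathcal A(V_1)+\mathcal A(V_2),\qquad \mathcal A(V^c)=c\,\mathcal A(V).$$

**Corollary.** *For a broken exponential law, every non-zero $\lambda\in\Lambda$ is the point nearest the origin in the convex hull of some subset of $\mathcal A(V)$.*

*Proof.* Let $|\phi_k|\to\infty$ and $\phi_k/|\phi_k|\to e$. We claim that $-W(\phi_k)/|\phi_k|$ has a limit $h$, and that $-\nabla W(\phi_k)$ accumulates only in the convex hull of $\{\alpha\in\mathcal A(V):\alpha\cdot e=h\}$.

This holds for an exponential, and it is preserved by products and powers. For a sum, $h=\min(h_1,h_2)$, and $\nabla W$ is the average of $\nabla W_1$ and $\nabla W_2$ with weights $V_i/V$. The weight of a term with larger $h_i$ tends to zero. The claim follows by induction.

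In (3) we have $\lambda=|\lambda|e$. So $\lambda$ lies in this convex hull and is normal to a hyperplane containing it. ∎

This extends the convex-hull rule for sums of exponentials [9]. The relevant subset can now depend on the initial data, as the next example shows.

Take dust and $V=V_0e^{-\phi_1}/\cosh2\phi_2$, for which $\mathcal A=\{(1,2),(1,-2)\}$. The slope never approaches zero, so every solution with matter ends in one of three states:

- $\lambda=(1,0)$, an accelerating state with $w_{\rm eff}=-2/3$;
- $\lambda=(1,\pm2)$, two scaling states with $\Omega_\phi=3/5$.

All three occur. The first is reached on the invariant ridge $\phi_2=v_2=0$. If initially $\phi_2,v_2>0$, then

$$(e^{S/2}v_2)'=6Ye^{S/2}\tanh2\phi_2>0 .$$

Hence $\phi_2$ keeps increasing, and the limit must be $(1,2)$. Reflection gives $(1,-2)$.

### 4.2. The Recliner and Broken Exponential-Law Potentials

We label the critical points as in [2]. Its double potentials are also broken exponential laws, so Theorem 1 covers them as well. The one-field conclusions below agree with the picture in [5], and we record them because they amend [2].

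**Recliner potential.** For $V=V_0(1+e^{-\phi/\sqrt{6\alpha}})$, condition (3) gives $\Lambda=\{0\}$. Kination is impossible, since $V\ge V_0$. Every expanding solution therefore ends at the de Sitter point $P_2$.

When $1/(6\alpha)>b$, the scaling saddle $P_6$ has one unstable direction, transverse to the boundary on which it lies. The interior branch of its unstable manifold thus connects $P_6$ to $P_2$. The second potential introduced in [2] is not needed for this transition.

**Broken exponential-law potential.** Take $V=V_0e^{p\phi}(1+Ae^{q\phi})^{-2n}$ with $A,p,q,n>0$. Its slope increases from $-p$ to $2nq-p$. Every solution with matter ends in one of the following states:

- slope $-p$, at $P_6$ if $p^2\le b$ and at $P_8$ otherwise;
- slope $2nq-p$, possible only if it is positive, at $P_5$ if $(2nq-p)^2\le b$ and at $P_7$ otherwise;
- slope $0$, at $P_2$, possible only if $2nq\ge p$.

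For $2nq<p$ and $p^2>b$, the point $P_8$ attracts every solution with matter, although [2] lists it as a saddle. The difference comes from the sign of one eigenvalue. Linearising

$$\lambda'=\frac{v\,(p+\lambda)(p-2nq+\lambda)}{2n}$$

at $\lambda=-p$, $v=-b/p$ gives $-qb/p<0$.

## 5. Conclusions

For regular potentials of power type, a finite list of critical points exhausts the late-time behaviour of solutions with matter, whatever the number of fields. Persistent turning, limit cycles and recurrent transitions are all excluded. Under the optimal Dini condition, the expansion exponent exists and the energy fractions converge in the mean.

We have assumed a flat field metric, a positive potential and an uncoupled fluid, and we have not analysed kinating solutions without matter. For regular tame potentials not of power type, such as $(1+|\phi|^2)\,V$ with $V$ a broken exponential law, we have proved only convergence in the mean. Whether pointwise convergence holds throughout that class is left open.

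## Appendix A. Tame Geometry

An o-minimal structure is a family of subsets of the spaces $\mathbb R^k$, called definable sets. It contains the semialgebraic sets and is closed under Boolean operations, products and projections. Its subsets of $\mathbb R$ are finite unions of points and intervals. A function is definable if its graph is. We use the following published results.

1. A definable function of one variable is piecewise $C^1$ and monotone. Points can be chosen definably from a definable family of non-empty sets. Definable functions admit $C^1$ cell decompositions [16].
2. The structure $\mathbb R_{\rm an,exp}$, generated by $\exp$ and analytic functions restricted to compact boxes, is o-minimal [17].
3. For a subfield $K\subset\mathbb R$, let $\mathbb R^K_{\rm an}$ be generated by the restricted analytic functions and the powers $x^k$, $k\in K$. It is o-minimal, and every positive definable function $g$ on a half-line satisfies $g(s)\sim cs^k$ as $s\to\infty$, with $c>0$ and $k\in K$ [18].
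4. For a definable $C^1$ function $g$ on $\mathbb R^d$, only finitely many real numbers are limits of $g(\phi_k)$ with $|\phi_k|\to\infty$ and $|\phi_k||\nabla g(\phi_k)|\to0$ (D'Acunto [19]).

In item 3, the definable function $s\,g_s/g$ has a limit, which equals $k$ by l'Hôpital's rule. Consequently, if all components of $e^{X(s)}$ are definable in $\mathbb R^K_{\rm an}$, then

$$X(s)/\ln s\to\xi,\qquad s\,dX/ds\to\xi,\qquad\text{for some vector }\xi\text{ with entries in }K.\tag{A1}$$

**Lemma A1.** *If $W$ is definable and $\nabla W$ is bounded, then $\delta(r)=\max_{|\phi|\le r}|E(\phi)|$ has finite Dini integral, and $\delta(r)=o(r)$.*

*Proof.* Let $\delta_0(r)=\max_{|\phi|=r}|E|$. Choose a definable maximiser $r\,e(r)$, with $|e|=1$, and put $g(r)=W(re(r))/r$. For large $r$,

$$\frac{dg}{dr}=\frac{E(re(r))}{r^2}+\nabla W\cdot\frac{de}{dr}.$$

The function $g$ and the components of $e$ are bounded and eventually monotone, so their derivatives are integrable at infinity. Hence $\delta_0/r^2$ is integrable.

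As $\delta_0$ is eventually monotone, $\delta\le\delta_0+\text{const}$. Finally, $\delta(r)/r\le\int_r^\infty\delta(s)s^{-2}\,ds\to0$. ∎

**Lemma A2.** *If $V$ is of power type, then $\Lambda$ is finite.*

*Proof.* A definition of $\mathcal V$ uses finitely many powers, so $\mathcal V$ is definable in $\mathbb R_{\rm an}^K$ for a countable field $K$. We show that $\Lambda\subset K^d$.

Let $\lambda\in\Lambda\setminus\{0\}$ and $e=\lambda/|\lambda|$. Choose decreasing closed polyhedral cones $\mathcal C_j$ with rational walls, which contain $e$ in their interiors and shrink to the ray through $e$. Choose a rational vector $\nu$ with $\nu\cdot\phi>0$ on $\mathcal C_1\setminus\{0\}$.

Fix $j$, and minimise $|\nabla W+\lambda|$ on the compact slice $\{\phi\in\mathcal C_j:\nu\cdot\phi=\ln s\}$. In the variables $e^{\phi_i}$ this problem is definable in $\mathbb R^K_{\rm an}$, because $\lambda$ enters only as a constant and not as an exponent. The minimum therefore has a limit as $s\to\infty$, and by (3) the limit is zero.

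Choose a definable minimiser $\phi(s)$, and let $\xi\in K^d$ be its vector in (A1). Then $\xi\in\mathcal C_j$ and $\nu\cdot\xi=1$. Applying (A1) to $W(\phi(s))$ and using the chain rule gives $\lambda\cdot\xi\in K$.

Let $T_j$ be the real span of $\{\xi\in K^d\cap\mathcal C_j:\lambda\cdot\xi\in K\}$. These subspaces decrease, so they are eventually equal to some $T$. By the previous paragraph, $T$ contains unit vectors arbitrarily close to $e$. Hence $\lambda\in T$.

Expand $\lambda$ in a basis $\xi_1,\dots,\xi_r\in K^d$ of $T$ with $\lambda\cdot\xi_i\in K$. The coefficients solve a non-singular linear system with matrix $(\xi_i\cdot\xi_k)$ and right side $(\lambda\cdot\xi_i)$. They therefore lie in $K$, and $\lambda\in K^d$.

Thus $\Lambda$ is countable. It is also definable in $\mathbb R_{\rm an,exp}$, so it is finite. ∎

The last lemma is a version, in logarithmic coordinates, of the Sard theorem for asymptotic critical values [19,20].

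**Lemma A3.** *Let $f$ be $C^1$, with $e^f$ of power type. The set $\mathcal K\subset[-\infty,\infty]$ of limits of $f(X_k)$ with $\nabla f(X_k)\to0$ is finite and contains neither $+\infty$ nor $-\infty$.*

*Proof.* Definability refers here to $\mathbb R^{\mathbb R}_{\rm an}$, in the variables $e^{X_i}$, $e^z$ and $s$. On the range of $f$, define

$$h(z)=\inf\{|\nabla f(X)|:f(X)=z\}.$$

Suppose $+\infty\in\mathcal K$. The definable function $h$ has a limit at $+\infty$, which must be zero. Choose definably $X(s)$ with $f=\ln s$ and $|\nabla f|\le h(\ln s)+1/s$. By (A1),

$$1=\nabla f\cdot s\,\frac{dX}{ds}\to0,$$

a contradiction. Replacing $f$ by $-f$ excludes $-\infty$.

If $\mathcal K$ were infinite, it would contain an interval, because it is definable. On a smaller interval $h$ is defined and continuous, and hence zero. For $z$ in that interval and $s>1$, choose definably $X(z,s)$ with $f=z$ and $|\nabla f|<1/s$.

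By cell decomposition, there is a strip $[z_1,z_2]\times(s_0,\infty)$ on which $X$ is $C^1$ and each $\partial_zX_i$ has constant sign. Differentiating $f=z$ gives $|\partial_zX|\ge s$. Integrating in $z$ and using (A1),

$$s\,(z_2-z_1)\le\sum_i|X_i(z_2,s)-X_i(z_1,s)|=O(\ln s).$$

This is impossible for large $s$. ∎
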